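\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\CR}{\mathit{crit}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{Orbifold Morse complexes without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Morse-Smale function on a compact effective orbifold, we give a short proof of the theorem of Cho and Hong that its Morse-Smale-Witten complex is a chain complex which computes the real homology of the quotient space. Both assertions come from one computation of local degrees, in the filtration of the quotient space by open unions of stable sets. No moduli space is compactified, and neither self-indexing nor orientability is assumed.

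For stable Morse functions the same proof works with integer coefficients, which confirms a conjecture of Bao and Liu.
\end{abstract}

\maketitle

\section{Introduction}

The Morse complex recovers the homology of a closed manifold from finitely many critical points and gradient flow lines. There are two classical ways to see that it is a complex. One compactifies the one-dimensional spaces of flow lines and counts their ends. The other recognizes the differential as the boundary map of a filtration, so that its square vanishes for formal reasons.

Orbifolds, introduced by Satake \cite{Sa}, are locally quotients of Euclidean spaces by finite groups. Their local Morse theory was developed by Lerman and Tolman \cite{LT} and by Hepworth \cite{H}, and their Morse complex was constructed by Cho and Hong \cite{CH}. It has two unusual features. A critical point is omitted if its isotropy group reverses the orientation of the unstable directions, and each flow line is weighted by a ratio of orders of isotropy groups.

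Cho and Hong prove $\partial^2=0$ in the first way \cite[Theorem 5.1]{CH}. They lift the function to a Morse-Bott function on the frame bundle, apply compactness and gluing there, determine the isotropy groups at the ends of the moduli spaces, and make a weighted count of the different smoothings of each broken trajectory. A second argument, with handle attachments, Thom forms and the Stokes theorem, computes the homology for self-indexing functions \cite[Section 6]{CH}. The later accounts known to us also rely on broken trajectories. Mak, Seyfaddini and Smith \cite{MSS} index the smoothings by double cosets. Bao and Liu \cite{BLi} restrict to stable Morse functions, whose moduli spaces are manifolds, and conjecture that the resulting complex computes the integral homology of the quotient space.

In this paper we obtain both results of \cite{CH} from a single argument of the second kind. Let $U_k$ be the set of points which flow down to a critical point of index at most $k$. These sets are open and are preserved by the flow. The flow is therefore a homotopy of the pair $(U_k,U_{k-1})$, and it carries every homological question into a chart at a critical point. An unstable disc in such a chart defines a class in $H_k(U_k,U_{k-1})$, and we compute its boundary on the boundary sphere \emph{in the chart}. This is an ordinary sphere, so the answer is a sum of ordinary local degrees. The weight of a flow line is the number of points of the sphere lying over it, and the omitted critical points are those whose class is zero. Beyond the definitions, we use only the local stable manifold theorem and elementary singular homology.

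For manifolds this strategy is well known; see Milnor \cite{Mi}, Salamon \cite{S}, and especially Abbondandolo and Majer \cite{AM}, who filter by forward invariant open sets. Open unions of stable sets are familiar from Atiyah and Bott \cite{AB}. For orbifolds, the closest work is \cite[Section 6]{CH}. The classes of unstable discs already appear there, and a remark suggests removing the self-indexing assumption by means of closed unions of unstable sets. Cells modulo finite groups are also used by Poddar and Sarkar \cite{PS}, and stable functions on global quotients are treated by Bao and Lawson \cite{BLa}. Our contribution is to arrange the classical argument so that the only additional work for an orbifold is the homology of a disc modulo a finite group and the size of an orbit.

The paper is organized as follows. In Section \ref{sec:complex}, we recall the complex and state the theorem. In Section \ref{sec:stable}, we show that the sets $U_k$ are open. The theorem is proved in Section \ref{sec:comparison}, and the integral statement is read off from that proof in Section \ref{sec:integer}.

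\section{Morse-Smale-Witten complexes of orbifolds}\label{sec:complex}

Let $\bX$ be a compact effective $n$-dimensional orbifold with a Riemannian metric, and let $X$ be its quotient space. Let $f$ be a Morse function on $\bX$, that is, a function on $X$ whose lift to every chart is Morse. All data are smooth. We write $G_p$ for the isotropy group of a critical point $p\in X$ and $\mu(p)$ for its index. This section only fixes the definitions.

\subsection{The flow and its lifts}
The local flows of $-\nabla f$ are equivariant and compatible with changes of charts, so they define a continuous flow $\phi_t$ on $X$. Its fixed points are the finitely many critical points, and $f$ strictly decreases along all other orbits, which we call \emph{flow lines}. Hence each orbit converges to a critical point in both directions. The stable and unstable sets are
$$W^\pm(p)=\{x\in X : \lim_{t\to\pm\infty}\phi_t(x)=p\},$$
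and $\CM(p,q)$ denotes the set of flow lines from $p$ to $q$.

Suppose that $\pi,\pi'$ are charts and that $\phi_T(\pi(a))$ lies in the image of $\pi'$. Cover the orbit segment by finitely many charts, and compose local flows with changes of charts. This gives a local diffeomorphism $\psi$, defined near $a$ and preserving $\nabla f$, such that
$$\pi'\circ\psi=\phi_T\circ\pi .$$
We call $\psi$ a \emph{lift} of $\phi_T$. A smooth local map of a chart which covers the identity is locally given by an element of the group of the chart \cite[Section 2.4]{MM}. So two lifts differ near $a$ by such an element, and conjugation by $\psi$ identifies the isotropy groups of $a$ and $\psi(a)$. In particular, all points of a flow line $\gamma$ have isotropy groups of the same order $|G_\gamma|$.

\subsection{Charts at critical points}
In an exponential chart at a critical point $p$, the group $G_p$ acts orthogonally on $E_p^-\oplus E_p^+$, the sum of the negative and positive spaces of the Hessian. By the local stable manifold theorem, the points whose backward (resp.\ forward) orbits stay near $0$ form a graph over a neighborhood of $0$ in $E_p^-$ (resp.\ $E_p^+$), tangent to that space at $0$. The maps $\sigma^-$ and $\sigma^+$ defining these graphs are equivariant. Composing the chart with $(u,v)\mapsto(u+\sigma^+(v),\,v+\sigma^-(u))$, we obtain a chart
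$$\pi_p:B_p^-\times B_p^+\longrightarrow N_p\subset X$$
with the same linear action, in which the local unstable and stable manifolds are $B_p^-\times0$ and $0\times B_p^+$. Here $B_p^\pm\subset E_p^\pm$ are open balls about $0$. If they are small enough, the following hold.
\begin{enumerate}
\item[(C1)] Away from $0$, the field $-\nabla f$ points strictly outward on $B_p^-\times 0$ and strictly inward on $0\times B_p^+$.
\item[(C2)] $\pi_p^{-1}(W^+(p))=0\times B_p^+$.
\end{enumerate}
Indeed, (C1) follows from the signs of the Hessian. For (C2), fix a small closed stable disc. On its boundary $f\geq f(p)+\delta$ for some $\delta>0$. A point of $W^+(p)$ outside the image of the disc must flow through the image of that boundary, so it suffices to shrink $N_p$ until $f<f(p)+\delta$ on it.

Choose an orientation of each $E_p^-$. Let $D_p\subset B_p^-\times0$ be a closed ball about $0$, and give $S_p=\partial D_p$ the boundary orientation. By (C1), a flow line $\gamma$ leaving $p$ meets $\pi_p(S_p)$ exactly once. The points of $S_p$ over $\gamma$ thus form one $G_p$-orbit, and
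\begin{equation}\label{eq:orbit}
\#\{a\in S_p:\pi_p(a)\in\gamma\}=|G_p|/|G_\gamma|.
\end{equation}

\subsection{Signs and the differential}
\begin{assumption}
The function $f$ is Morse-Smale: in charts, $W^-(p)$ and $W^+(q)$ are transverse for all critical points $p$ and $q$.
\end{assumption}

Let $a\in S_p$ lie over $\gamma\in\CM(p,q)$. Choose $T\ge0$ with $\phi_T(\pi_p(a))\in N_q$, and a lift
$$\psi=(\psi^-,\psi^+)$$
of $\phi_T$ near $a$, with values in $B_q^-\times B_q^+$. Then $\psi^-(a)=0$ by (C2), and transversality says that $\psi^-$ restricted to $B_p^-\times0$ is a submersion at $a$. Its derivative kills the flow direction, which is transverse to $S_p$. Hence $\psi^-|_{S_p}$ is a submersion at $a$, and so
\begin{equation}\label{eq:drop}
\CM(p,q)\neq\emptyset\quad\Longrightarrow\quad\mu(q)<\mu(p).
\end{equation}
If $\mu(q)=\mu(p)-1$, then $\psi^-|_{S_p}$ is a local diffeomorphism at $a$. We denote its sign by $\epsilon(a)$.

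\begin{definition}
A critical point $p$ is \emph{orientable} if $G_p$ preserves the orientation of $E_p^-$. The set of orientable critical points of index $k$ is denoted by $\CR_k^+(f)$.
\end{definition}

Changing $T$ or $\psi$ composes $\psi$ with the flow in the chart at $q$, which preserves the co-orientation of $0\times B_q^+$, and with an element of $G_q$. At the point $ga$, for $g\in G_p$, we may use $\psi g^{-1}$. So if $p$ and $q$ are orientable, $\epsilon(a)$ depends only on $\gamma$, and we write it as $\epsilon(\gamma)$.

\begin{remark}
Thus $\epsilon(\gamma)$ is the usual intersection sign of the unstable sphere of $p$ with the stable manifold of $q$. The convention of \cite{CH}, which uses an orientation of $\bX$, differs from ours by a factor $\pm1$ depending only on $n$ and $\mu(p)$. Such a factor does not change the kernel or the image of $\partial$ in any degree.
\end{remark}

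Following \cite{CH}, let $CM_k(\bX,f)$ be the real vector space with basis $\CR_k^+(f)$, and set
\begin{equation}\label{eq:diff}
\partial p=\sum_{q\in\CR_{k-1}^+(f)}\ \sum_{\gamma\in\CM(p,q)}\epsilon(\gamma)\,\frac{|G_q|}{|G_\gamma|}\;q .
\end{equation}

\begin{theorem}\label{thm:main}
The sum \eqref{eq:diff} is finite, $\partial^2=0$, and the homology of $(CM_*(\bX,f),\partial)$ is isomorphic to $H_*(X;\RR)$.
\end{theorem}

The next two sections contain the proof.

\section{Some properties of stable sets}\label{sec:stable}

Define
$$U_k=\bigcup_{\mu(p)\le k}W^+(p),\qquad \emptyset=U_{-1}\subset U_0\subset\dots\subset U_n=X .$$
Each $U_k$ is invariant under the flow. The following fact goes back to Smale \cite{Sm} for manifolds, and the usual argument with exit points applies directly in $X$.

\begin{lemma}\label{lem:closure}
If a critical point $q\neq p$ lies in the closure $K$ of $W^+(p)$, then $\mu(q)>\mu(p)$.
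\end{lemma}

\begin{proof}
The set $K$ is compact and flow invariant. Take a compact neighborhood $C$ of $q$ containing no other critical point, and points $x_i\in W^+(p)\cap C$ converging to $q$. Let $t_i\geq0$ be the first time at which the orbit of $x_i$ reaches the frontier of $C$. Since $q$ is fixed, $t_i\to\infty$. So a limit point $y\in K$ of $\phi_{t_i}(x_i)$ lies on the frontier of $C$, and its whole backward orbit lies in $C$. The orbit of $y$ is therefore a flow line from $q$ to a critical point $q'\in K$, and $\mu(q')<\mu(q)$ by \eqref{eq:drop}. If $q'\ne p$, repeat the argument with $q'$. The index drops at each step, so we eventually arrive at $p$.
\end{proof}

It follows that $U_k$ is \emph{open}. Indeed, if $\mu(p)>k$ and $x\in\overline{W^+(p)}$, then the forward limit of $x$ also lies in $\overline{W^+(p)}$ and so has index greater than $k$. Thus $X\setminus U_k$ is the union of these finitely many closures.

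The lemma also lets us take the neighborhoods $N_q$ so small that they are pairwise disjoint, and that $N_q$ misses $W^+(p)$ whenever $p\neq q$ and $\mu(p)\ge\mu(q)$. We do so from now on. By (C2), for $\mu(q)=k$ we then have
\begin{equation}\label{eq:box}
N_q\subset U_k,\qquad \pi_q^{-1}(U_{k-1})=(B_q^-\setminus0)\times B_q^+ .
\end{equation}

\section{Comparison with the singular homology of the quotient space}\label{sec:comparison}

In this section homology has coefficients in a commutative ring $R$ with the following property:
\begin{equation}\label{eq:ring}
\text{for each $p$, the order of the image of $G_p$ in $O(E_p^-)$ is invertible in $R$.}
\end{equation}
For Theorem \ref{thm:main}, the reader may take $R=\RR$. We start with a standard computation (compare \cite[Chapter III]{Br}).

\begin{lemma}\label{lem:disc}
Let $\Gamma\subset O(k)$ be a finite group whose order is invertible in $R$, and let $D\subset\RR^k$ be a closed ball about $0$ with boundary $S$. If $\Gamma$ preserves orientation, then $H_*(D/\Gamma,S/\Gamma)$ is freely generated by the image of the fundamental class $[D]$. Otherwise it is zero.
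\end{lemma}

\begin{proof}
Identify $D$ radially with a $\Gamma$-invariant convex polytope, and subdivide it barycentrically. The vertices of a simplex are barycenters of faces of different dimensions, so an element of $\Gamma$ preserving a simplex fixes it pointwise. Hence the orbits of simplices are the cells of $D/\Gamma$, and the cellular complex of $(D/\Gamma,S/\Gamma)$ is the complex of coinvariants $C_*(D,S)_\Gamma$. Since we can average over $\Gamma$, taking coinvariants is exact. The homology is therefore $(R\,[D])_\Gamma$, where $g$ acts by $\det g$. This is $R$ if $\Gamma$ preserves orientation. Otherwise it is $R/2R$, which vanishes because $|\Gamma|$ is even.
\end{proof}

For every critical point $p$ of index $k$, orientable or not, \eqref{eq:box} gives a map $\pi_p:(D_p,S_p)\to(U_k,U_{k-1})$. Put
$$\cl{p}=(\pi_p)_*[D_p]\in H_k(U_k,U_{k-1}).$$

\begin{prop}\label{prop:groups}
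The classes $\cl p$ with $p\in\CR_k^+(f)$ form a basis of $H_*(U_k,U_{k-1})$. In particular, this module is concentrated in degree $k$. If $p$ is not orientable, then $\cl p=0$.
\end{prop}

\begin{proof}
Consider the open subset
$$V=U_{k-1}\cup\bigcup_{\mu(p)=k}N_p=U_{k-1}\cup\bigcup_{\mu(p)=k}\pi_p(0\times B_p^+)$$
of $U_k$. By the second description and (C1), $\phi_t(V)\subset V$ for $t\geq0$. Every point of $U_k$ flows into $V$, so the open sets $\phi_{-t}(V)$ increase with $t$ and cover $U_k$. The flow thus pushes any relative cycle of $(U_k,V)$ into $V$ while keeping its boundary in $V$, and $H_*(U_k,V)=0$. The exact sequence of the triple $(U_k,V,U_{k-1})$ and excision show that inclusion induces an isomorphism
$$\bigoplus_{\mu(p)=k}H_*(N_p,N_p\cap U_{k-1})\cong H_*(U_k,U_{k-1}).$$
By \eqref{eq:box}, $N_p$ and $N_p\cap U_{k-1}$ deformation retract onto $D_p/G_p$ and $S_p/G_p$ respectively: contract $B_p^+$, and then move radially in $B_p^-$. Now apply Lemma \ref{lem:disc} to the image of $G_p$ in $O(E_p^-)$.
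\end{proof}

Let $d:H_k(U_k,U_{k-1})\to H_{k-1}(U_{k-1},U_{k-2})$ be the boundary map of the triple.

\begin{prop}\label{prop:boundary}
For $p\in\CR_k^+(f)$, only finitely many flow lines go from $p$ to critical points of index $k-1$, and
\begin{equation}\label{eq:d}
d\cl p=\sum_{q\in\CR_{k-1}^+(f)}\ \sum_{\gamma\in\CM(p,q)}\epsilon(\gamma)\,\frac{|G_p|}{|G_\gamma|}\;\cl q .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $k\geq1$. By naturality, $d\cl p$ is the image of $[S_p]$ under
$$\pi_p:(S_p,S_p\setminus A)\to(U_{k-1},U_{k-2}),\qquad A=S_p\setminus\pi_p^{-1}(U_{k-2}).$$
The set $A$ is compact, since $U_{k-2}$ is open. It consists of the points of $S_p$ over flow lines ending at critical points of index $k-1$.

Let $a\in A$, let $q=q(a)$ be the end of its flow line, and choose $T$ and $\psi$ as in the definition of $\epsilon(a)$. Then $\psi^-$ embeds a small disc neighborhood $\Delta_a\subset S_p$ of $a$ into $B_q^-$, with $\psi^-(a)=0$. By \eqref{eq:box} and the invariance of $U_{k-2}$, we get $\Delta_a\cap A=\{a\}$. So $A$ is discrete, and hence finite.

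By excision, the image of $[S_p]$ in $H_{k-1}(S_p,S_p\setminus A)$ is the sum of the local orientation classes $[\Delta_a]\in H_{k-1}(\Delta_a,\Delta_a\setminus a)$. As maps of pairs $(\Delta_a,\Delta_a\setminus a)\to(U_{k-1},U_{k-2})$, we have
$$\pi_p\ \simeq\ \phi_T\circ\pi_p\ =\ \pi_q\circ(\psi^-,\psi^+)\ \simeq\ \pi_q\circ(\psi^-,0).$$
The first homotopy is the flow. The second is $\pi_q\circ(\psi^-,s\psi^+)$ for $0\le s\le1$, which is a homotopy of pairs by \eqref{eq:box}. Moreover, $\psi^-$ sends $[\Delta_a]$ to $\epsilon(a)[D_q]$ in $H_{k-1}(B_q^-,B_q^-\setminus0)$. Therefore
\begin{equation}\label{eq:local}
d\cl p=\sum_{a\in A}\epsilon(a)\,\cl{q(a)} .
\end{equation}
The terms with $q(a)$ non-orientable vanish by Proposition \ref{prop:groups}. Collecting the others according to their flow lines and using \eqref{eq:orbit}, we obtain \eqref{eq:d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
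Recall the basic fact of cellular homology \cite[V.1]{D}: if a space $X$ has a filtration $\emptyset=U_{-1}\subset\dots\subset U_n=X$ with $H_j(U_k,U_{k-1})=0$ for $j\neq k$, then $d^2=0$ and the complex $(H_k(U_k,U_{k-1}),d)$ has homology $H_*(X)$. By Proposition \ref{prop:groups}, this applies to our filtration. Take $R=\RR$. By the two propositions, the sum \eqref{eq:diff} is finite, and
$$CM_k(\bX,f)\to H_k(U_k,U_{k-1}),\qquad p\mapsto\frac{1}{|G_p|}\cl p$$
is an isomorphism which carries $\partial$ to $d$.
\end{proof}

\begin{example}
Consider the heart-shaped sphere modulo a half turn, as in \cite[Section 2]{CH}. The quotient has a maximum $p$ with trivial isotropy, a saddle $r$ and a minimum $s$. Exactly one point of the circle $S_p$ flows to $r$, so \eqref{eq:local} reads $d\cl p=\pm\cl r$. The map $\pi_r$ folds the interval $D_r$ in half, so $\cl r=0$. What remains is the complex with basis $\cl p,\cl s$ and zero differential, which gives the homology of $S^2$.
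\end{example}

\section{Integer coefficients}\label{sec:integer}

We divided by $|G_p|$ only in the last step, to match the normalization \eqref{eq:diff}. Without that step, the proof gives the following statement for any ring $R$ satisfying \eqref{eq:ring}.

\begin{theorem}\label{thm:ring}
The free $R$-module on the orientable critical points, with the operator given by \eqref{eq:d}, is a chain complex with homology $H_*(X;R)$. \qed
\end{theorem}

A Morse function is \emph{stable} if every $G_p$ acts trivially on $E_p^-$; see \cite{BLa,BLi}. For a stable Morse-Smale function, the \emph{coinvariant complex} of Bao and Liu is the free abelian group on all critical points, with differential
$$\partial^{\rm co}p=\sum_{\mu(q)=\mu(p)-1}\ \sum_{\gamma\in\CM(p,q)}\epsilon(\gamma)\,q .$$
The following is \cite[Conjecture 4.4]{BLi}.

\begin{corollary}
The homology of the coinvariant complex is isomorphic to $H_*(X;\ZZ)$.
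\end{corollary}

\begin{proof}
By stability, $R=\ZZ$ satisfies \eqref{eq:ring} and every critical point is orientable. Since $G_p$ fixes $S_p$ pointwise, all the weights $|G_p|/|G_\gamma|$ equal $1$ by \eqref{eq:orbit}. So the complex of Theorem \ref{thm:ring} is the coinvariant complex.
\end{proof}

\end{document}
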